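# Flat segments in the flux of attractive particle systems with quenched disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider attractive lattice gases on $\mathbb Z$ with bounded occupation numbers and finite range jumps, in an i.i.d. environment. Under a tail condition at the boundary of the support of the disorder, satisfied by every law with a $C^4$ density, we prove that the flux is flat at each of its nonzero local extrema, and that an interval of densities carries no invariant measure. The disorder need not be dilute or strong, and nothing is assumed about the shape of the flux or the invariant measures. For bell-shaped fluxes we also identify the dilute limit, for every law of the defects. The proof uses a renormalization of mean height functions in place of last passage percolation.

## 1. Introduction

On the Euler scale, a driven lattice gas is described by a conservation law $\partial_tu+\partial_xf(u)=0$. For attractive systems on $\mathbb Z$ with bounded occupation numbers, this holds in any ergodic environment [5]. The flux $f$ is then defined through invariant measures that are not explicit, and the general theory says little about it except that it is Lipschitz. In particular it does not say whether disorder creates a phase transition, that is, an interval of densities with no homogeneous equilibrium.

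For the zero-range process with random rates, such a transition can be read from the product invariant measures [1, 8]. For the totally asymmetric simple exclusion process (TASEP) with site disorder, Tripathy and Barma [17] predicted a flat segment at the maximum of the flux; see also Krug [12]. Bahadoran and Bodineau [4] proved this for dilute disorder under a tail assumption, and computed the dilute limit. Sly [16] obtained the flat segment for every i.i.d. law. Both proofs use the last passage representation of TASEP, as does the hydrodynamic limit in [15]. For the partially asymmetric nearest-neighbor process, stationary measures with nonzero flux were studied in [7].

The homogenization picture of [3, 4] led Bahadoran and Bodineau to expect the same transition in other exclusion-like models with a bell-shaped flux. They left this open, the obstacle being the lack of a last passage representation. Several further tools are missing in such models. The flux need not be concave. Long jumps destroy the ordering of height functions. The current is not known to be monotone in the rates, so the worst bottleneck cannot be identified.

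In this paper we prove the transition for general misanthrope-type dynamics, including finite range exclusion and $K$-exclusion. Under a tail assumption on the disorder, every nonzero local extremum of the flux is attained on an interval, and this interval carries no invariant measure (Theorem 2.3). Neither dilution nor a bell shape is needed. In particular, an arbitrarily weak smooth site disorder creates the transition in every such system with nonzero flux. When the flux of the pure system is bell-shaped, we also extend the dilute limit of [4] to all these models (Theorem 2.6).

The tail assumption is stronger than what is known to suffice for TASEP. It excludes Bernoulli and uniform site disorder, for which the existence of a flat segment in general models is not settled here. The convergence of the flux in the dilute limit does not require it.

The mechanism is the following. Any finite pattern allowed by the disorder occurs somewhere, so every environment in the support can carry the maximal current. This remains true after slowing down the clocks, as long as the rates stay in the support. The original system therefore has speed in reserve, which can be spent on changing the density. The difficulty is that the reserve is arbitrarily small near rare sites, where it competes with current fluctuations. We handle this with two recursions over dyadic time scales. The first, from large scales to small ones, constructs a profile which advances at the right speed on all scales, up to errors slightly larger than $\sqrt t$. The second, from small scales to large ones, shows that this profile can be tilted.

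The comparison with a slower system having the same maximal current is inspired by [16]. The scale-by-scale competition between a small excess current and fluctuations comes from [4]. Our profiles are analogues of subsolutions of Hamilton–Jacobi equations, whose effective Hamiltonians are known to have flat pieces [2, 11]; see [14] for this point of view on growth models. The probabilistic input is a logarithmic version of the macroscopic stability property of Bramson and Mountford [6] (see also [13]), combined with the martingale method familiar from first passage percolation [10].

Section 2 contains the results, and Section 3 reformulates them in terms of height functions. Section 4 describes the renormalization scheme, whose steps are proved in Sections 5 and 6. The fluctuation estimates are established in Section 7, and the proofs are completed in Section 8.

## 2. Notation and results

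### 2.1. Attractive systems with disorder

Fix integers $K,R\ge1$, a number $a\in(0,1]$ and a direction $\iota\in\{-1,1\}$. Let $\mathbf B$ be the compact set of functions $b(z,n,m)\in[0,1]$, defined for $1\le|z|\le R$ and $n,m\in\{0,\dots,K\}$, such that:

- $b(z,0,m)=b(z,n,K)=0$;
- $b$ is nondecreasing in $n$ and nonincreasing in $m$;
- $b(\iota,1,K-1)\ge a$.

An environment is a sequence $\alpha=(\alpha_x)\in\mathbf B^{\mathbb Z}$. The process on $\mathbf X=\{0,\dots,K\}^{\mathbb Z}$ has generator
$$
L^\alpha\Phi(\eta)=\sum_{x,z}\alpha_x\big(z,\eta(x),\eta(x+z)\big)\big[\Phi(\eta^{x,x+z})-\Phi(\eta)\big],
$$
where $\eta^{x,y}$ is obtained by moving a particle from $x$ to $y$. The environment has law $\mathcal P=Q^{\otimes\mathbb Z}$, where $Q$ is a probability measure on $\mathbf B$ with support $S$.

**Current and flux function.** Let $J_t$ be the net number of particles that cross the bond $(0,1)$ to the right up to time $t$. A configuration has *density* $\rho$ if its averages over $[-n,0]$ and over $[0,n]$ both tend to $\rho$. The flux is defined by the following result of Bahadoran, Guiol, Ravishankar and Saada, in whose terminology our model is a generalized misanthropes' process.

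**Theorem 2.1** ([5]). *There are a Lipschitz function $f=f_Q$ on $[0,K]$, with $f(0)=f(K)=0$, and a set $\mathbf A_Q\subset S^{\mathbb Z}$ of full $\mathcal P$-measure with the following property. Let $\alpha\in\mathbf A_Q$, and suppose that $N^{-1}\sum_y\eta_0^N(y)\delta_{y/N}$ converges vaguely to $u_0(x)dx$. Then the corresponding measure at time $Nt$ converges in probability to $u(t,x)dx$, where $u$ is the entropy solution of $\partial_tu+\partial_xf(u)=0$ with initial datum $u_0$.*

The maximum of the flux depends on $Q$ only through its support.

**Proposition 2.2.** *If $\operatorname{supp}Q'\subset\operatorname{supp}Q$, then $\max f_{Q'}\ge\max f_Q$.*

### 2.2. The flat segments

For $b\in S$, the following quantities measure how much $b$ can be slowed down or sped up without leaving the support:
$$
d^\pm(b)=\max\big\{u\in[0,\tfrac12]:\ (1\pm v)b\in S\ \text{ for all }v\in[0,u]\big\}.
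$$

**Assumption $(\mathbf S^\pm)$.** *For some $\kappa>3$, $\ Q(d^\pm<u)=O(u^\kappa)$ as $u\to0^+$.*

**Theorem 2.3.** *Let $0\le\rho_1<\rho_2\le K$ and $j=\max_{[\rho_1,\rho_2]}f$. Suppose that $j\ne0$, $f(\rho_1)<j$ and $f(\rho_2)<j$. Assume $(\mathbf S^-)$ if $j>0$, and $(\mathbf S^+)$ if $j<0$. Then there are a nonempty open interval $I\subset(\rho_1,\rho_2)$ and $\sigma>1/2$ such that:*

*(i) $f=j$ on $I$.*

*(ii) For $\mathcal P$-a.e. $\alpha$, no invariant probability measure of $L^\alpha$ gives positive mass to the set of configurations with density in $I$.*

*(iii) For $\mathcal P$-a.e. $\alpha$ and every initial configuration with density in $I$, almost surely*
$$
\lim_{t\to\infty}\frac{J_t}t=j\qquad\text{and}\qquad\liminf_{t\to\infty}\frac{J_t-jt}{t^\sigma}\ge1 .
$$

The reflection $x\mapsto-x$ changes $\iota$ into $-\iota$ and $f$ into $-f$, so the theorem also applies to minima. This gives the following.

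**Corollary 2.4.** *Under $(\mathbf S^-)$, each of $\max f$ and $\min f$ which is nonzero is attained on an interval carrying no invariant measure. In particular $f$ always has a flat segment. If $(\mathbf S^+)$ also holds, then $f$ has no strict local extremum with a nonzero value.*

### 2.3. The assumption on the disorder

**Lemma 2.5.** *(i) Let $\alpha_x=\lambda_xb_x$, where the $b_x$ are i.i.d. with an arbitrary law. Suppose that the $\lambda_x$ are i.i.d., independent of the $b_x$, with support $[r,1]$ for some $r\in(0,1)$, and that*
$$
\mathbb P(\lambda_0<r+u)=O(u^\kappa)\quad\text{for some }\kappa>3. \tag{2.1}
$$
*Then $(\mathbf S^-)$ holds.*

*(ii) If $Q$ has a density of class $C^4$ on a linear space of rate functions, then $(\mathbf S^-)$ and $(\mathbf S^+)$ hold.*

*Proof.* In case (i), $d^-(\alpha_0)\ge\min(\frac12,\lambda_0-r)$. In case (ii), if $d^\pm(b)<u\le\frac12$, then $b$ is within distance $Cu$ of a point outside $S$. The density vanishes near that point, so by Taylor's formula its value at $b$ is at most $Cu^4$. Integrate over the compact set $S$. $\square$

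When $b_x=b_0$ is deterministic, (i) is the usual site disorder, and (2.1) is the tail condition of [4] with $\kappa>3$ in place of $\kappa>1$. If the homogeneous system with rates $b_0$ has a nonzero flux, then so does the disordered one for $r$ close to $1$, by Lemma 6.1 below. Thus arbitrarily weak disorder produces the transition.

Not every kind of disorder has this effect. Adding symmetric exchanges with i.i.d. bond rates to TASEP leaves the Bernoulli measures invariant and the flux equal to $\rho(1-\rho)$.

### 2.4. The flux for rare defects

Fix $b_0\in\mathbf B$, with homogeneous flux $f_0$, and a law $Q$ on $\mathbf B$. For $\varepsilon\in(0,1)$, let $f_\varepsilon$ be the flux associated with
$$
Q_\varepsilon=(1-\varepsilon)\delta_{b_0}+\varepsilon Q .
$$
The support of $Q_\varepsilon$ does not depend on $\varepsilon$. Hence neither does the validity of $(\mathbf S^-)$, nor, by Proposition 2.2, the number
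$$
j_*:=\max f_\varepsilon\le\max f_0 .
$$
We call $f_0$ *bell-shaped* if it is nondecreasing up to some density and nonincreasing afterwards.

**Theorem 2.6.** *Assume that $f_0$ is bell-shaped.*

*(i) For every $Q$, $\ \lim_{\varepsilon\to0}f_\varepsilon=\min(f_0,j_*)$ uniformly on $[0,K]$.*

*(ii) Assume that $j_*>0$ and that $Q_\varepsilon$ satisfies $(\mathbf S^-)$. Let $I$ be a compact interval on which $f_0>j_*$. For all small $\varepsilon$, conclusions (i)–(iii) of Theorem 2.3 hold for $f_\varepsilon$ on $I$, with $j=j_*$.*

For site disorder with minimal rate $r<1$, Proposition 2.2 gives $j_*\le r\max f_0$, so the limit in (i) differs from $f_0$ unless $f_0\equiv0$. For finite range exclusion with drift $v>0$ we have $f_0(\rho)=v\rho(1-\rho)$. In the setting of (ii), the ends of the flat segment then converge to $\frac12\big(1\pm\sqrt{1-4j_*/v}\big)$.

## 3. Height function approach

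Fix exponents $\frac12<\sigma_0<\sigma<1$; the value of $\sigma$ is specified in Section 4.3. Constants $C,c>0$ may change from line to line. They may depend on $K,R,a$ and the exponents, but never on the environment or on its law. We write $B(x,l)=[x-l,x+l]\cap\mathbb Z$.

### 3.1. Mean height functions

Consider a Poisson process of *marks* $(s,x,z,u)$ with unit intensity on $\mathbb R_+\times\mathbb Z\times\{\pm1,\dots,\pm R\}\times[0,2]$. At such a mark, a particle jumps from $x$ to $x+z$ if $u<\alpha_x(z,\eta(x),\eta(x+z))$. This constructs and couples all processes whose rates are at most $2$.

Let $\mathcal H$ be the set of $H:\mathbb Z\to\mathbb R$ with $0\le H(x-1)-H(x)\le K$ for all $x$. A *height function* is an integer-valued $h\in\mathcal H$. It encodes the configuration $\eta(x)=h(x-1)-h(x)$. It evolves so that $h_t(x)-h_0(x)$ is the net current across $(x,x+1)$. For $H\in\mathcal H$, the function $\lfloor H\rfloor$ is a height function, and we set
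$$
M_tH(x)=M_t^\alpha H(x)=\mathbb E\big[h_t(x)\,\big|\,h_0=\lfloor H\rfloor\big].
$$
Then $M_tH\in\mathcal H$. The increment $|h_t(x)-h_s(x)|$ is at most the number of marks in $B(x,R)$ between times $s$ and $t$. Hence $|M_tH-M_sH|\le C|t-s|$.

We use the standard *finite propagation* property, obtained by counting chains of marks. There is $V\ge1$ such that, for $t\ge2$, the following holds. If two environments and two initial height functions agree on $B(x,Vt)$, then
$$
\mathbb P\big(\text{the two heights at }x\text{ differ at some time }s\le t\big)\le Ce^{-t}. \tag{3.1}
$$
Their means then differ by at most $C$. It also follows that, for fixed $t$, the mean current $M_t^\alpha h(0)-h(0)$ is a continuous function of $(\alpha,\eta)\in\mathbf B^{\mathbb Z}\times\mathbf X$.

Let $H_\rho(x)=-\rho x$. For $\alpha\in\mathbf A_Q$, $A>0$ and $0\le\lambda\le\rho\le K$, Theorem 2.1 gives, as $t\to\infty$,
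$$
\max_{s\le t,\ |x|\le At}\big|M_sH_\rho(x)-H_\rho(x)-f(\rho)s\big|=o(t), \tag{3.2}
$$
$$
M_t\big(\min(H_\lambda,H_\rho)\big)(0)=t\min_{[\lambda,\rho]}f+o(t). \tag{3.3}
$$
Indeed, by (3.1) we may remove the particles outside a large macroscopic interval, after which a current is a change of mass on a half-line. The Lipschitz bounds in $s$ and $x$ give the uniformity in (3.2). The minimum in (3.3) is the flux at the origin in the Riemann problem with left density $\lambda$ and right density $\rho$.

The operators $M_t$ form an approximately monotone and approximate semigroup. This is the content of the next proposition, proved in Section 7.

**Proposition 3.1.** *There is $C_1$ such that the following holds with $\Delta(t)=C_1t^{\sigma_0}$, for all $\alpha\in\mathbf B^{\mathbb Z}$, $H,H'\in\mathcal H$, $x\in\mathbb Z$, $c\in\mathbb R$, $t\ge2$ and $s,s'\ge0$ with $s+s'\le t$.*

*(a) If $H\le H'+c$ on $B(x,Vt)$, then $M_sH(x)\le M_sH'(x)+c+\Delta(t)$.*

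*(b) For deterministic $h_0$ and every $k\ge2$, $\ \|h_s(x)-M_sh_0(x)\|_{L^k}\le C_k\sqrt t\log t$.*

*(c) $\big|M_{s'}(M_sH+c)(x)-M_{s+s'}H(x)-c\big|\le\Delta(t)$.*

*(d) Let $\tilde\alpha_y=\lambda(y)\alpha_y$, where $\lambda(y)\in[\frac12,2]$ for all $y$, and $|\lambda(y)-1|\le2V/t$ on $B(x,Vt)$. Then $|M_t^{\tilde\alpha}H(x)-M_t^\alpha H(x)|\le\Delta(t)$.*

By (a) and (3.2), every flux $f_Q$ is $V$-Lipschitz. Moreover $M_th(0)/t\to f(\rho)$ whenever $\alpha\in\mathbf A_Q$ and the configuration of $h$ has density $\rho$.

### 3.2. Reformulation of Theorem 2.3

**Definition 3.2.** A function $H:\mathbb Z\to\mathbb R$ *rises at speed $j$ at $(x,t)$* if, for every $c\in\mathbb R$ and every height function $h$ with $h\ge H+c$ on $B(x,Vt)$,
$$
M_th(x)\ge H(x)+c+jt+t^\sigma .
$$

We do not require $H\in\mathcal H$. The property depends on $H$ only through its increments in $B(x,Vt)$. It passes from one scale to the next.

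**Lemma 3.3.** *There is $t_0$ such that, for $t\ge t_0$, if $H$ rises at speed $j$ at $(y,t/2)$ for all $y\in B(x,Vt/2)$, then $H$ rises at speed $j$ at $(x,t)$.*

*Proof.* Let $h\ge H+c$ on $B(x,Vt)$. The height function $g=\lfloor M_{t/2}h\rfloor$ satisfies $g\ge H+c+jt/2+(t/2)^\sigma-1$ on $B(x,Vt/2)$. By Proposition 3.1(c) and the hypothesis at $x$,
$$
M_th(x)\ge M_{t/2}g(x)-\Delta(t)\ge H(x)+c+jt+2^{1-\sigma}t^\sigma-1-\Delta(t).
$$
This suffices for large $t$, since $\sigma_0<\sigma<1$. $\square$

Our goal is to construct a rising function with different slopes at $-\infty$ and $+\infty$.

**Lemma 3.4.** *Let $\alpha\in\mathbf A_Q$. Suppose that $H$ rises at speed $j$ at $(0,t)$ for all large $t$, and that $H(x)/x\to-\rho_\pm$ as $x\to\pm\infty$. Then $f\ge j$ on $[\rho_-,\rho_+]\cap[0,K]$. If moreover $f=j$ on an interval $I\subset(\rho_-,\rho_+)$, then conclusions (ii) and (iii) of Theorem 2.3 hold for $\alpha$ and $I$.*

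*Proof.* For $\rho\in[\rho_-,\rho_+]\cap[0,K]$ we have $\lfloor H_\rho\rfloor\ge H-o(t)$ on $B(0,Vt)$. Hence $M_tH_\rho(0)\ge jt-o(t)$, and $f(\rho)\ge j$.

Now let $h$ have density $\rho\in I$, with $h(0)=0$. Then $c=\inf(h-H)>-\infty$, so $\mathbb EJ_t\ge H(0)+c+jt+t^\sigma$ for large $t$. Also $\mathbb EJ_t/t\to j$. By Proposition 3.1(b) with $k$ large and the Borel–Cantelli lemma, $J_t-\mathbb EJ_t=o(t^\sigma)$ almost surely along integer times. The Poisson bound on increments extends this to all times. This proves (iii).

Suppose that an invariant measure charges the configurations with density in $I$. Under this measure, $X_n=J_n-jn$ is the $n$-th partial sum of a stationary sequence. By (iii), with positive probability $X_n\to+\infty$ and $X_n/n\to0$. This contradicts Kesten's theorem [9]: for partial sums of any stationary sequence, $\liminf X_n/n>0$ almost surely on $\{X_n\to+\infty\}$. $\square$

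## 4. Renormalization scheme

### 4.1. Barriers

Set $T_n=2^n$ and $\Delta_n=\Delta(T_n)$. Fix $n_0\ge1$ such that, for all $n\ge n_0$,
$$
T_{n+1}^\sigma+2\Delta_{n+1}\le2T_n^\sigma,\qquad \Delta_n+4n\Delta_{n+1}\le T_n^\sigma. \tag{4.1}
$$

**Definition 4.1.** A height function $G$ is a *$j$-barrier* for $\alpha$ if
$$
M_{T_n}^\alpha G(x)\ge G(x)+jT_n-2T_n^\sigma \tag{4.2}
$$
for all $x\in\mathbb Z$ and $n\ge n_0$.

This depends only on the configuration $\xi$ of $G$. Let $\mathcal G_j\subset\mathbf B^{\mathbb Z}\times\mathbf X$ be the set of such pairs $(\alpha,\xi)$. It is shift invariant, and it is compact by continuity of the mean current.

**Lemma 4.2.** *If $G$ is a $j$-barrier, then for all $x$ and $t\ge2$,*
$$
M_tG(x)\ge G(x)+jt-C(1+|j|)t^\sigma. \tag{4.3}
$$

*Proof.* If $s+T_n\le t$ and $n\ge n_0$, Proposition 3.1(c) and (a) give $M_{s+T_n}G\ge M_sG+jT_n-2T_n^\sigma-2\Delta(t)$. Write $t$ as a remainder smaller than $T_{n_0}$ plus a sum of at most $\log_2t$ distinct $T_n$ with $n\ge n_0$, and iterate. $\square$

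The first recursion produces barriers in large boxes. It is proved in Section 5.1.

**Proposition 4.3.** *Let $\alpha\in\mathbf A_Q$ and $\rho\in[0,K]$. There are height functions $G^N$ and numbers $j_N\to f(\rho)$ such that:*

*(i) $\max_{|x|\le2T_N}|G^N(x)+\rho x|=o(T_N)$;*

*(ii) $G^N$ satisfies (4.2) with $j=j_N$, for $|x|\le2T_N$ and $n_0\le n\le N$.*

**Corollary 4.4.** *(i) For each $\rho$, there is a shift invariant probability measure on $\mathcal G_{f(\rho)}$ with first marginal $\mathcal P$, under which $\xi(0)$ has mean $\rho$.*

*(ii) Every $\alpha\in S^{\mathbb Z}$ has a $(\max f)$-barrier.*

*Proof.* Take $\alpha\in\mathbf A_Q$ whose empirical averages over shifts converge weakly to $\mathcal P$. Let $\xi^N$ be the configuration of $G^N$. Average the Dirac masses at the shifts of $(\alpha,\xi^N)$ by $|x|\le T_N$. Any weak limit point has the properties in (i). For (ii), let $\rho$ maximize $f$. The projection of $\mathcal G_{f(\rho)}$ on $\mathbf B^{\mathbb Z}$ is closed and has full measure, so it contains $\operatorname{supp}\mathcal P=S^{\mathbb Z}$. $\square$

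The same averaging lets us choose barriers with a well-defined density.

**Lemma 4.5.** *Let $\zeta$ be a stationary ergodic sequence in a compact metric space $E$. Let $\mathcal K\subset E^{\mathbb Z}\times\mathbf X$ be closed and shift invariant. If almost surely $(\zeta,\xi)\in\mathcal K$ for some $\xi$, then $\mathcal K$ carries an ergodic probability measure whose first marginal is the law of $\zeta$.*

*Proof.* Take a generic $\zeta$ and an associated $\xi$, and let $\mu$ be a limit point of the averages over their shifts. The first marginal of $\mu$ is the law of $\zeta$. This law is ergodic, so almost every ergodic component of $\mu$ has the same first marginal. $\square$

### 4.2. Barriers in a modified environment

Corollary 4.4(ii) is all that we need at the global maximum. At a local maximum we must also keep the density of the barrier in the right range. This is done in Section 6. We write $\|\cdot\|$ for the supremum norm over all sites and arguments.

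**Proposition 4.6.** *Let $j=\max_{[\rho_1,\rho_2]}f>\max(f(\rho_1),f(\rho_2))$. There is $\epsilon_0>0$ with the following property. Let $\alpha\mapsto\alpha'$ be a measurable map commuting with shifts, such that almost surely $\alpha'\in S^{\mathbb Z}$ and $\|\alpha'-\alpha\|\le\epsilon_0$. Then there is $\rho_*\in[\rho_1,\rho_2]$ such that, for $\mathcal P$-a.e. $\alpha$, the environment $\alpha'$ has a $j$-barrier with density $\rho_*$.*

### 4.3. Time change and tilt

Let $j\ne0$ and $\varsigma=\operatorname{sign}(j)$. If $j>0$, assume $(\mathbf S^-)$ and put $d=d^-$. If $j<0$, assume $(\mathbf S^+)$ and put $d=d^+$. Fix $\beta\in(3,\kappa)$. Since $\beta>3$, we can choose $\sigma>1/2$ and $p$ such that
$$
\frac1{1-\sigma}<p<q:=\frac{\beta+1}2<\beta. \tag{4.4}
$$
For a large constant $\ell_0$, define
$$
\ell(x)=\max\Big(\ell_0,\ \sup_y\big[d(\alpha_y)^{-\beta}-|x-y|\big]\Big),\qquad \theta(x)=\ell(x)^{-1/\beta}.
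$$
Since $\kappa>\beta$, the Borel–Cantelli lemma shows that $\ell$ is almost surely finite. It is $1$-Lipschitz and stationary, and $0<\theta(x)\le d(\alpha_x)$. Therefore the environment
$$
\alpha'_x=(1-\varsigma\theta(x))\,\alpha_x \tag{4.5}
$$
belongs to $S^{\mathbb Z}$, and $\|\alpha'-\alpha\|\le\ell_0^{-1/\beta}$. The second recursion, proved in Section 5.2, converts the time change into a tilt.

**Proposition 4.7.** *Let $\ell_0$ be large enough, depending only on $j$, the exponents and $K,R,a$. Let $G$ be a $j$-barrier for $\alpha'$, and let $\varphi:\mathbb Z\to\mathbb R$ satisfy*
$$
|\varphi(y-1)-\varphi(y)|\le\frac{|j|}{6V}\,\theta(y)\qquad\text{for all }y. \tag{4.6}
$$
*Then, in the environment $\alpha$, the function $G+\varphi$ rises at speed $j$ at $(x,t)$ whenever $t\ge\ell(x)^{p/\beta}$.*

## 5. The two recursions

### 5.1. Proof of Proposition 4.3

Let $H=H_\rho$. By (3.2),
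$$
\delta_N:=T_N^{-1}\max_{s\le T_N,\ |x|\le3VT_N}|M_sH(x)-H(x)-f(\rho)s|\longrightarrow0 .
$$
Put $j_N=f(\rho)-\delta_N$ and $U_nF=M_{T_n}F-j_NT_n$. Proposition 3.1(a) applies to $U_n$ with error $\Delta_n$. By (c), for $n<m$ and $F\in\mathcal H$,
$$
|U_nU_nF-U_{n+1}F|\le\Delta_{n+1},\qquad |U_mU_nF-U_nU_mF|\le2\Delta_{m+1}. \tag{5.1}
$$
Define elements of $\mathcal H$ by
$$
G_N=H,\qquad G_n=\max\big(G_{n+1},\ U_nG_{n+1}+T_n^\sigma\big)\quad(n_0\le n<N).
$$
Let $I_n=B(0,r_n)$, where $r_N=3VT_N$ and $r_n=r_{n+1}-VT_n$. Thus $r_n\ge2T_N$.

**Step 1.** *The inequality at scale $n$.* We show by downward induction that
$$
U_nG_n\ge G_n-T_n^\sigma-\Delta_n\quad\text{on }I_n. \tag{5.2}
$$
For $n=N$ this follows from the choice of $j_N$. Assume it for $n+1$. Since $G_n\ge G_{n+1}$,
$$
U_nG_n\ge U_nG_{n+1}-\Delta_n=(U_nG_{n+1}+T_n^\sigma)-T_n^\sigma-\Delta_n .
$$
Since $G_n\ge U_nG_{n+1}+T_n^\sigma$, (5.1) and the induction hypothesis give, on $I_{n+1}$,
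$$
\begin{aligned}
U_nG_n&\ge U_{n+1}G_{n+1}+T_n^\sigma-\Delta_n-\Delta_{n+1}\\
&\ge G_{n+1}+T_n^\sigma-T_{n+1}^\sigma-\Delta_n-2\Delta_{n+1}\ \ge\ G_{n+1}-T_n^\sigma-\Delta_n .
\end{aligned}
$$
The last inequality is (4.1). The maximum of the two bounds is (5.2).

**Step 2.** *The larger scales are preserved.* Let $m>n$, and suppose that $U_mG_{n+1}\ge G_{n+1}-D$ on $I_{n+1}$. On $I_n$ we have both
$$
U_mG_n\ge U_mG_{n+1}-\Delta_m\ge G_{n+1}-D-\Delta_m
$$
and, by (5.1),
$$
\begin{aligned}
U_mG_n&\ge U_nU_mG_{n+1}+T_n^\sigma-\Delta_m-2\Delta_{m+1}\\
&\ge U_nG_{n+1}+T_n^\sigma-D-\Delta_n-\Delta_m-2\Delta_{m+1}.
\end{aligned}
$$
Hence $U_mG_n\ge G_n-D-4\Delta_{m+1}$ on $I_n$. Starting from (5.2) at scale $m$ and using (4.1), we obtain
$$
U_mG_{n_0}\ge G_{n_0}-2T_m^\sigma\quad\text{on }I_{n_0},\qquad n_0\le m\le N.
$$
Thus $G^N=\lfloor G_{n_0}\rfloor$ satisfies (ii).

**Step 3.** *The slope.* We have $G_n\ge H$. Let $a_n=\max_{I_n}(G_n-H)$. On $I_N$ we have $U_nH-H\le\min(2\delta_NT_N,CT_n)$. Proposition 3.1(a) therefore gives
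$$
a_n\le a_{n+1}+\min(2\delta_NT_N,CT_n)+2T_n^\sigma .
$$
Summing over $n$,
$$
\frac{a_{n_0}}{T_N}\le\sum_{k\ge1}\min(2\delta_N,C2^{-k})+CT_N^{\sigma-1}\longrightarrow0,
$$
which proves (i). $\square$

### 5.2. Proof of Proposition 4.7

Fix $x$, and write $\ell=\ell(x)$ and $\theta=\theta(x)$. We must treat all $t\ge\ell^{p/\beta}=\theta^{-p}$. Such times are large when $\ell_0$ is large.

**Step 1.** *The range $\theta^{-p}\le t\le\theta^{-q}$.* Since $q<\beta$, we have $Vt\le\ell/2$. For $y\in B(x,Vt)$, the Lipschitz property of $\ell(\cdot)$ gives $\theta(y)\le2\theta$, and
$$
|\theta(y)-\theta|\le\frac1\beta\Big(\frac\ell2\Big)^{-1-1/\beta}Vt\le V\theta^{1+\beta}t\le\frac Vt .
$$
The last inequality uses $t^2\le\theta^{-2q}=\theta^{-1-\beta}$.

Let $t'=t/(1-\varsigma\theta)$, so that $2t/3\le t'\le2t$ and $jt'\ge jt+\frac23|j|\theta t$. Running the process in $\alpha'$ for time $t'$ is the same as running it for time $t$ in the environment
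$$
\tilde\alpha_y=\lambda(y)\alpha_y,\qquad\lambda(y)=\frac{1-\varsigma\theta(y)}{1-\varsigma\theta}.
$$
Here $\lambda(y)\in[\frac12,2]$ everywhere, and $|\lambda(y)-1|\le2V/t$ on $B(x,Vt)$. By Proposition 3.1(d) and Lemma 4.2,
$$
M_t^\alpha G(x)\ge M_{t'}^{\alpha'}G(x)-\Delta(t)\ge G(x)+jt+\tfrac23|j|\theta t-C(1+|j|)t^\sigma .
$$
By (4.6), $|\varphi(y)-\varphi(x)|\le\frac13|j|\theta t$ on $B(x,Vt)$. If $h\ge G+\varphi+c$ there, Proposition 3.1(a) yields
$$
M_t^\alpha h(x)\ge G(x)+\varphi(x)+c+jt+\tfrac13|j|\theta t-C(1+|j|)t^\sigma .
$$
Finally $\theta t\ge t^{1-1/p}$, and $1-1/p>\sigma$ by (4.4). So $G+\varphi$ rises at speed $j$ at $(x,t)$ if $\ell_0$ is large.

**Step 2.** *The range $t>\theta^{-q}$.* Now $\ell<t^{\beta/q}$. For $y\in B(x,Vt/2)$,
$$
\ell(y)^{p/\beta}\le(t^{\beta/q}+Vt)^{p/\beta}\le Ct^{p/q}\le t/2 .
$$
By Lemma 3.3, the claim at $(x,t)$ follows from the claim at the points $(y,t/2)$. We conclude by induction on $\lfloor\log_2t\rfloor$, simultaneously for all $x$. The claim is empty for $t<\ell_0^{p/\beta}$. $\square$

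## 6. Proof of Proposition 4.6

We first record a continuity property.

**Lemma 6.1.** *For every $\delta>0$ there are $n_1$ and $\epsilon_1>0$ such that, if $\alpha,\tilde\alpha\in\mathbf B^{\mathbb Z}$ and $\|\tilde\alpha-\alpha\|\le\epsilon_1$, then*
$$
|M_{T_n}^{\tilde\alpha}H-M_{T_n}^\alpha H|\le\delta T_n\qquad\text{for all }H\in\mathcal H\text{ and }n\ge n_1 .
$$

*Proof.* Let $\omega_n$ be the supremum of the left-hand side over sites, $H$ and such pairs. Proposition 3.1(a) and (c) give $\omega_{n+1}\le2\omega_n+3\Delta_{n+1}$. Choose $n_1$ with $\sum_{n>n_1}3\Delta_n/T_n\le\delta/2$. By uniform continuity of the mean current, choose $\epsilon_1$ with $\omega_{n_1}\le\delta T_{n_1}/2$. $\square$

Let $\rho_0\in(\rho_1,\rho_2)$ satisfy $f(\rho_0)=j$. Choose $c,\delta>0$ so that $\lambda_1=\rho_1+c$ and $\lambda_2=\rho_2-c$ satisfy
$$
\lambda_1<\rho_0<\lambda_2,\qquad f(\lambda_i)\le j-4\delta\quad(i=1,2).
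$$
Take $n_1,\epsilon_1$ from Lemma 6.1. Set $\epsilon_0=\epsilon_1/2$ and $A=2V(1+K/c)$.

Let $k(x)$ be the least $k\ge\max(n_0,n_1)$ such that, for all $n\ge k$, we have $\Delta_n+2T_n^\sigma<\delta T_n$ and
$$
M_{T_n}^\alpha H(y)\le H(y)+(j-3\delta)T_n\quad\text{for }H=H_{\lambda_i}(\cdot-x),\ \ i=1,2,\ \ |y-x|\le AT_n. \tag{6.1}
$$
By (3.2), $k(x)$ is almost surely finite. Put $m_0(x)=\lceil2KVT_{k(x)}/c\rceil$. This is a stationary sequence determined by $\alpha$. We shall find a $j$-barrier for $\alpha'$ such that
$$
\rho_1m\le G(x)-G(x+m)\le\rho_2m\qquad\text{for all }x\text{ and all }m\ge m_0(x). \tag{6.2}
$$

**Step 1.** *Typical environments close to $\alpha$.* Let $\tilde\alpha\in\mathbf A_Q$ with $\|\tilde\alpha-\alpha\|\le\epsilon_1$. Let $G^N$ be given by Proposition 4.3 for $\tilde\alpha$ and $\rho_0$. Fix $x$ and $m\ge m_0(x)$. We claim that $G^N$ satisfies the inequalities (6.2) at $(x,m)$ for large $N$.

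Suppose that the upper bound fails for arbitrarily large $N$. The function $F(y)=G^N(y)+\lambda_2y$ is $K$-Lipschitz, and $F(x)>F(x+m)+cm$. Let $y$ maximize $F$ on $[-T_N,x+m]$, and set $D=x+m-y$. Then $D\ge cm/K$. Since $F(y)\ge F(x)$ and $\lambda_2>\rho_0$, Proposition 4.3(i) gives $D=o(T_N)$.

Choose $t=T_n$ with $D/(2V)<t\le D/V$. For large $N$ we have
$$
k(x)\le n\le N,\qquad|y-x|\le\max(m,D)\le At,\qquad B(y,Vt)\subset[-T_N,x+m].
$$
On $B(y,Vt)$, the function $G^N$ lies below the line of slope $-\lambda_2$ that touches it at $y$. Proposition 3.1(a), Lemma 6.1 and (6.1) give
$$
M_t^{\tilde\alpha}G^N(y)\le G^N(y)+(j-2\delta)t+\Delta(t).
$$
On the other hand, once $j_N\ge j-\delta$, Proposition 4.3(ii) gives
$$
M_t^{\tilde\alpha}G^N(y)\ge G^N(y)+(j-\delta)t-2t^\sigma .
$$
These two bounds contradict $n\ge k(x)$. The lower bound in (6.2) is proved in the same way, by maximizing $G^N(y)+\lambda_1y$ on $[x,T_N]$ and taking $D=y-x$.

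A subsequential limit of $G^N-G^N(0)$ is thus a $j$-barrier for $\tilde\alpha$ satisfying (6.2).

**Step 2.** *Passage to $\alpha'$.* By Fubini's theorem, for $\mathcal P$-a.e. $\alpha$ and every $l$, almost every replacement of the coordinates of $\alpha$ in $[-l,l]$ gives an element of $\mathbf A_Q$. These replacements are dense in $S^{2l+1}$. Hence there are $\tilde\alpha^l\in\mathbf A_Q$ with $\|\tilde\alpha^l-\alpha\|\le\epsilon_1$ which converge to $\alpha'$ in the product topology. The sequence $m_0$ in (6.2) depends only on $\alpha$, not on $l$. By Step 1 and compactness of $\mathcal G_j$, the environment $\alpha'$ has a $j$-barrier satisfying (6.2).

**Step 3.** *The density.* Apply Lemma 4.5 to $\zeta=(\alpha,\alpha',m_0)$, viewing $m_0(x)$ in the compact set $\mathbb N\cup\{\infty\}$. The set $\mathcal K$ is defined by $(\alpha',\xi)\in\mathcal G_j$ and (6.2), which are closed conditions. Under the resulting ergodic measure, $\xi$ has a deterministic density $\rho_*$. Since $m_0(0)<\infty$ almost surely, (6.2) gives $\rho_*\in[\rho_1,\rho_2]$. $\square$

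## 7. Fluctuation bounds: proof of Proposition 3.1

### 7.1. Stability of the order between height functions

When $R\ge2$, discrepancies of opposite signs can jump over each other, and ordered height functions need not stay ordered. However, whenever such a crossing is possible, an annihilation has a chance to occur. The next lemma quantifies this.

**Lemma 7.1.** *There is $\gamma\in(0,1]$, depending only on $K,R,a$, with the following property. Let $g_t$ and $h_t$ evolve in the same environment $\alpha\in\mathbf B^{\mathbb Z}$ with the same marks. Suppose that their initial configurations $\xi_0,\eta_0$ have finitely many particles, and that $g_0\le h_0$. Then, for all $t$ and $x$,*
$$
\mathbb E\,e^{\gamma(g_t(x)-h_t(x))}\le1+2\sum_y|\xi_0(y)-\eta_0(y)| .
$$

*Proof.* Put $D=g-h$, $\chi=\xi-\eta$, $\psi=e^{\gamma D}$ and
$$
\Psi=\sum_y|\psi(y-1)-\psi(y)| .
$$
There are finitely many particles, so $\Psi_t$ is bounded uniformly in time, and $D_t(-\infty)=D_0(-\infty)\le0$. Thus $\psi_t(x)\le1+\Psi_t$. Also $\Psi_0\le\sum_y|\chi_0(y)|$. It suffices to prove $\mathbb E\Psi_t\le2\Psi_0$. The constants below do not depend on $\gamma\in(0,1]$.

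*Effect of a mark.* Call $x$ *mixed* if $\chi$ takes both a positive and a negative value in $B(x,R)$. By monotonicity of the rates, a jump from $x$ to $y$ made by $\xi$ alone requires $\chi(x)>0$ or $\chi(y)<0$. The symmetric statement holds for $\eta$. Hence a mark changes $\sum|\chi|$ by $0$ or $-2$. In the second case we call it *annihilating*.

If $x$ is not mixed, then $D$ is monotone on $[x-R-1,x+R]$ before and after a mark at $x$, with the same values at the ends. In this case $\Psi$ does not change. In every case, for $y\in B(x,R)$, both before and after the mark,
$$
|\psi(y-1)-\psi(y)|=\gamma\,\psi_-(x)\,|\chi(y)|\,(1+O(\gamma)),
$$
where $\psi_-$ is the value before the mark. So a mark at $x$ changes $\Psi$ by at most
$$
-2\gamma\,\psi_-(x)\mathbf 1_{\{\text{annihilating}\}}+C\gamma^2\psi_-(x)\mathbf 1_{\{x\text{ mixed}\}} .
$$
Let $A_s$ be the sum of $\psi_s(x)$ over the sites that are mixed at time $s$. Let $N_t$ be the sum of $\psi_-(x)$ over the annihilating marks up to time $t$. Then
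$$
\mathbb E\Psi_t+2\gamma\,\mathbb EN_t\le\Psi_0+C\gamma^2\int_0^t\mathbb EA_s\,ds. \tag{7.1}
$$

*Annihilations.* Let $x$ be mixed at time $s$. There is a fixed finite sequence of attempted jumps $y\to y+\iota$ inside $B(x,R)$ which packs every configuration on $B(x,R)$ against one end: repeat a sweep of all the bonds sufficiently many times. With conditional probability at least $c$, the marks in $B(x,2R)$ during $(s,s+1]$ are exactly this sequence, each with $u<a$.

On this event both configurations become packed on $B(x,R)$, and therefore ordered there. So one of these marks is annihilating. The value $D(x-R-1)$ has not changed, so this mark contributes at least $c\,\psi_s(x)$ to $N$. Each mark is counted for at most $2R+1$ sites $x$. Consequently
$$
\mathbb E(N_{s+1}-N_s)\ge c\,\mathbb EA_s,\qquad\text{and so}\qquad\int_0^{(t-1)^+}\mathbb EA_s\,ds\le C\,\mathbb EN_t .
$$

*Conclusion.* For small $\gamma$, this part of the integral in (7.1) is absorbed by $2\gamma\,\mathbb EN_t$. Every mixed site has a discrepancy within distance $R$, so $\gamma A_s\le C\Psi_s$. Hence
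$$
\mathbb E\Psi_t\le\Psi_0+C\gamma\sup_s\mathbb E\Psi_s .
$$
Taking $C\gamma\le\frac12$ completes the proof. $\square$

### 7.2. Comparison, concentration and change of rates

*Proof of (a).* We prove the stronger bound
$$
M_sH(x)\le M_sH'(x)+c+C\log t. \tag{7.2}
$$
On $B(x,Vt)$ we have $\lfloor H\rfloor\le\lfloor H'\rfloor+\lceil c\rceil$. Extend both sides from this interval by constants. By (3.1), this changes the mean heights at $x$ by at most $C$. The new configurations have at most $Ct$ particles, and their height functions are ordered on $\mathbb Z$. Lemma 7.1 and Jensen's inequality give (7.2).

*Proof of (b).* Choose $0=s_0<\dots<s_l=s$ with steps at most $1$ and $l\le\lceil t\rceil$. The variables $m_i=M_{s-s_i}h_{s_i}(x)$ form a martingale from $M_sh_0(x)$ to $h_s(x)$. By (7.2),
$$
|m_i-M_{s-s_i}h_{s_{i-1}}(x)|\le\max_{y\in B(x,Vt)}|h_{s_i}(y)-h_{s_{i-1}}(y)|+C\log t .
$$
The maximum is bounded by a maximum of $O(t)$ Poisson variables with bounded means. So the right-hand side has $L^k$ norm at most $C_k\log t$. The subtracted term on the left is known at time $s_{i-1}$, whence $\|m_i-m_{i-1}\|_{L^k}\le2C_k\log t$. The Burkholder and Minkowski inequalities give (b).

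*Proof of (c).* Start from $h_0=\lfloor H\rfloor$. By the Markov property, $M_{s+s'}H(x)=\mathbb E[M_{s'}h_s(x)]$. By (7.2), the quantity in (c) is at most
$$
\mathbb E\max_{y\in B(x,Vt)}|h_s(y)-M_sH(y)|+C\log t\le C_k\,t^{1/2+1/k}\log t .
$$
Choose $k$ with $\frac12+\frac1k<\sigma_0$.

*Proof of (d).* By (3.1) we may assume that $\lambda=1$ outside $B(x,Vt)$. The process in $\tilde\alpha$ can be obtained by keeping the jump rule of $\alpha$ and multiplying the intensity of the marks at $y$ by $\lambda(y)$. The likelihood ratio $Z$ of this change of intensity on $[0,t]$ satisfies
$$
\mathbb EZ^2=\exp\Big(4Rt\sum_y(\lambda(y)-1)^2\Big)\le C .
$$
By the Cauchy–Schwarz inequality and (b),
$$
|M_t^{\tilde\alpha}H(x)-M_t^\alpha H(x)|=\big|\mathbb E\big[Z\,(h_t(x)-M_t^\alpha H(x))\big]\big|\le C\sqrt t\log t. \qquad\square
$$

## 8. Completion of the proofs

### 8.1. Proof of Proposition 2.2 and Theorem 2.3

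Let $\operatorname{supp}Q'\subset\operatorname{supp}Q$. By Corollary 4.4(ii) and Lemma 4.5, almost every environment with law $Q'^{\otimes\mathbb Z}$ has a $(\max f_Q)$-barrier $G$ with some deterministic density $\rho$. Then
$$
f_{Q'}(\rho)=\lim_nM_{T_n}G(0)/T_n\ge\max f_Q,
$$
which proves Proposition 2.2.

For Theorem 2.3, define $\alpha'$ by (4.5), with $\ell_0$ large enough for both Propositions 4.6 and 4.7. For almost every $\alpha$, Proposition 4.6 provides a $j$-barrier $G$ for $\alpha'$ with density $\rho_*\in[\rho_1,\rho_2]$. Define $\varphi$ by $\varphi(0)=0$ and
$$
\varphi(y-1)-\varphi(y)=\frac{|j|}{6V}\,\theta(y)\,\big(\mathbf 1_{\{y>0\}}-\mathbf 1_{\{y\le0\}}\big).
$$
By Proposition 4.7, $H=G+\varphi$ rises at speed $j$ at $(0,t)$ for all large $t$. By the ergodic theorem, $H(x)/x\to-(\rho_*\pm w)$ as $x\to\pm\infty$, where
$$
w=\frac{|j|}{6V}\int\theta(0)\,d\mathcal P>0 .
$$
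Lemma 3.4 gives $f\ge j$ on $[\rho_*-w,\rho_*+w]\cap[0,K]$. This interval contains $\rho_*$, but neither $\rho_1$ nor $\rho_2$. Hence $I=(\rho_*-w,\rho_*+w)$ lies in $(\rho_1,\rho_2)$, and $f=j$ on $I$. The second part of Lemma 3.4 gives (ii) and (iii). $\square$

### 8.2. Barriers between the defects

**Lemma 8.1.** *Let $b\in\mathbf B$ have homogeneous flux $f_b$. Let $I_0$ be a nonempty closed interval containing $\{f_b\ge j\}$, and let $\delta>0$. There is an integer $L$ with the following property. If $G$ is a $j$-barrier for an environment equal to $b$ on $[x,x+L]$, then $(G(x)-G(x+L))/L$ is within distance $\delta$ of $I_0$.*

*Proof.* Otherwise there are counterexamples $G_L$ for all $L$, which we normalize by $x=0$ and $G_L(0)=0$. Along a subsequence, $G_L(\lfloor Lu\rfloor)/L$ converges uniformly on $[0,1]$ to a Lipschitz function $g$.

Let $u\in(0,1)$ be a point where $g'(u)=-\rho$ exists. Apply (4.3) at the site $\lfloor Lu\rfloor$ and the time $sL$, with $s>0$ small. Compare $G_L$ with a line of slope $-\rho$, using Proposition 3.1(a), (3.1), and (3.2) for the homogeneous system. Letting $L\to\infty$ gives $js\le f_b(\rho)s+o(s)$ as $s\to0$. Thus $-g'\in I_0$ almost everywhere, and $g(0)-g(1)\in I_0$. This is a contradiction. $\square$

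### 8.3. Proof of Theorem 2.6

Since $f_0$ is bell-shaped, its superlevel sets are intervals. The functions $f_\varepsilon$ are $V$-Lipschitz, so pointwise convergence suffices in (i).

**Step 1.** *Upper bound.* We know that $f_\varepsilon\le j_*$. Suppose that $f_\varepsilon(\rho)\ge j$ along a sequence $\varepsilon\to0$. Take the measure of Corollary 4.4(i), and apply Lemma 8.1 with $b=b_0$ and $I_0=\{f_0\ge j\}$. The interval $[0,L]$ is free of defects with probability at least $(1-\varepsilon)^{L+1}$. Taking expectations, $\rho$ is within $\delta+K(L+1)\varepsilon$ of $I_0$. Letting $\varepsilon\to0$ and then $\delta\to0$ gives $f_0(\rho)\ge j$. Therefore
$$
\limsup_{\varepsilon\to0}f_\varepsilon(\rho)\le\min(f_0(\rho),j_*).
$$

**Step 2.** *A first rising function.* We treat two cases together.

*Case A: $j<j_*$, and $Q$ is arbitrary.* By Corollary 4.4(ii) and Lemma 4.5, choose a $j_*$-barrier $G$ for $\alpha$ whose configuration is jointly ergodic with $\alpha$. By (4.3) and Proposition 3.1(a), $G$ rises at speed $j$ at $(x,t)$ for all $t\ge\tau(x):=\tau_0$, where $\tau_0$ is a constant. Call $x$ *clean* if $\alpha_x=b_0$. Put $I_0=\{f_0\ge j_*\}$.

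*Case B: $j=j_*>0$, and $(\mathbf S^-)$ holds.* Then $d^-(b_0)>0$. Fix $\ell_0\ge d^-(b_0)^{-\beta}$ as in Proposition 4.7, independently of $\varepsilon$, and set $\theta_0=\ell_0^{-1/\beta}$. By Corollary 4.4(ii) and Lemma 4.5, choose a $j_*$-barrier $G$ for $\alpha'$ whose configuration is jointly ergodic with $\alpha$. It rises at speed $j$ at $(x,t)$ for $t\ge\tau(x):=\ell(x)^{p/\beta}$. Call $x$ *clean* if $\alpha_x=b_0$ and $\ell(x)=\ell_0$. At such a site $\alpha'_x=(1-\theta_0)b_0$. Put $I_0=\{(1-\theta_0)f_0\ge j_*\}$.

In both cases $I_0$ is a closed interval on which $f_0>j$. It is nonempty by Proposition 2.2. Lemma 8.1 applies to $G$ and $I_0$ on every clean stretch. A given site is clean with probability $1-O(\varepsilon)$. In Case B this follows from
$$
\mathcal P(\ell(0)>\ell_0)\le\varepsilon\sum_yQ\big((d^-)^{-\beta}>\ell_0+|y|\big),
$$
where the sum is finite because $\kappa>\beta$.

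**Step 3.** *Changing the slope on clean stretches.* Let $u_-\le u_+$ satisfy $f_0(u_\pm)>j$. Let $[v_-,v_+]$ be the smallest interval containing $I_0$ and $u_\pm$. By the bell shape,
$$
\min_{[v_-,v_+]}f_0=j+4\delta\quad\text{for some }\delta>0 .
$$
Take $L$ from Lemma 8.1 with precision $\delta/V$, and then a large $t_1$. Neither depends on $\varepsilon$.

Call $y$ *modified* if all sites of $B(y,4Vt_1)$ are clean. Define $H$ by $H(0)=0$ and
$$
H(y-1)-H(y)=\begin{cases}u_-&\text{if }y\le0\text{ is modified},\\ u_+&\text{if }y>0\text{ is modified},\\ G(y-1)-G(y)&\text{otherwise.}\end{cases}
$$
We claim that $H$ rises at speed $j$ at $(x,t)$ whenever $t\ge\max(\tau(x),t_1)$. We argue by induction on $\lfloor\log_2t\rfloor$.

If $B(x,Vt)$ contains no modified site, then $H-G$ is constant on it, and the claim follows from Step 2.

Suppose that $B(x,Vt)$ contains a modified site and that $t\le2t_1$. Then all its sites are clean, and its modified sites form an interval. It therefore splits into at most four pieces, on each of which $H$ is either a translate of $G$ or linear with slope $-u_\pm$. Cut the pieces of the first kind into blocks of length $L$ and apply Lemma 8.1. With $\Lambda=\min(H_{v_-},H_{v_+})$, this gives
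$$
H(y)\ge H(x)+\Lambda(y-x)-\delta t-4KL\qquad\text{for }y\in B(x,Vt).
$$
By (3.1) and (3.3) for the homogeneous system, $M_t\big(\Lambda(\cdot-x)\big)(x)\ge(j+3\delta)t$ when $t_1$ is large. Taking $t_1$ also so large that $4KL+\Delta(t)+t^\sigma\le2\delta t$ for $t\ge t_1$, Proposition 3.1(a) gives the claim.

Finally, suppose that $B(x,Vt)$ contains a modified site and that $t>2t_1$. Then $\tau(y)\le t/2$ on $B(x,Vt/2)$, provided $t_1$ is large. This is clear in Case A. In Case B it holds because $\ell(y)\le\ell_0+2Vt$ and $p<\beta$. The claim follows from Lemma 3.3 and the induction hypothesis.

**Step 4.** *Conclusion.* A given site is modified with probability $1-O(\varepsilon)$. By the ergodic theorem, $H(x)/x\to-\rho_\pm^\varepsilon$ as $x\to\pm\infty$, where $\rho_\pm^\varepsilon=u_\pm+O(\varepsilon)$ are deterministic numbers in $[0,K]$.

For (i), fix $\rho$ and $j<\min(f_0(\rho),j_*)$, and use Case A with $u_-=u_+=\rho$. Then $\rho_-^\varepsilon=\rho_+^\varepsilon$, and Lemma 3.4 gives $f_\varepsilon(\rho_+^\varepsilon)\ge j$. Hence $\liminf_{\varepsilon\to0}f_\varepsilon(\rho)\ge j$. Together with Step 1, this proves (i).

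For (ii), use Case B, with $u_\pm$ chosen so that $I\subset(u_-,u_+)$ and $f_0(u_\pm)>j_*$. For small $\varepsilon$ we have $I\subset(\rho_-^\varepsilon,\rho_+^\varepsilon)$. Since $f_\varepsilon\le j_*$, Lemma 3.4 gives all three conclusions. $\square$

## References

[1] E. Andjel, P. A. Ferrari, H. Guiol, C. Landim. Convergence to the maximal invariant measure for a zero-range process with random rates. *Stochastic Process. Appl.* 90 (2000).

[2] S. N. Armstrong, H. V. Tran, Y. Yu. Stochastic homogenization of nonconvex Hamilton–Jacobi equations in one space dimension. *J. Differential Equations* 261 (2016), 2702–2737.

[3] C. Bahadoran, T. Bodineau. Properties and conjectures for the flux of TASEP with site disorder. *Braz. J. Probab. Stat.* 29 (2015), 282–312.

[4] C. Bahadoran, T. Bodineau. Quantitative estimates for the flux of TASEP with dilute site disorder. *Electron. J. Probab.* 23 (2018), no. 44.

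[5] C. Bahadoran, H. Guiol, K. Ravishankar, E. Saada. Euler hydrodynamics for attractive particle systems in random environment. *Ann. Inst. H. Poincaré Probab. Statist.* 50 (2014). arXiv:1201.2160.

[6] M. Bramson, T. Mountford. Stationary blocking measures for one-dimensional nonzero mean exclusion processes. *Ann. Probab.* 30 (2002).

[7] L. Chayes, T. M. Liggett. One dimensional nearest neighbor exclusion processes in inhomogeneous and random environments. *J. Stat. Phys.* 129 (2007).

[8] M. R. Evans. Bose–Einstein condensation in disordered exclusion models and relation to traffic flow. *Europhys. Lett.* 36 (1996).

[9] H. Kesten. Sums of stationary sequences cannot grow slower than linearly. *Proc. Amer. Math. Soc.* 49 (1975), 205–211.

[10] H. Kesten. On the speed of convergence in first-passage percolation. *Ann. Appl. Probab.* 3 (1993).

[11] E. Kosygina, A. Yilmaz, O. Zeitouni. Homogenization of a class of one-dimensional nonconvex viscous Hamilton–Jacobi equations with random potential. arXiv:1710.03087.

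[12] J. Krug. Phase separation in disordered exclusion models. *Braz. J. Phys.* 30 (2000).

[13] T. S. Mountford, K. Ravishankar, E. Saada. Macroscopic stability for nonfinite range kernels. arXiv:0903.0498.

[14] F. Rezakhanlou. Continuum limit for some growth models II. *Ann. Probab.* 29 (2001).

[15] T. Seppäläinen. Existence of hydrodynamics for the totally asymmetric simple $K$-exclusion process. *Ann. Probab.* 27 (1999).

[16] A. Sly. Note on the flux for TASEP with general disorder. arXiv:1609.06589.

[17] G. Tripathy, M. Barma. Driven lattice gases with quenched disorder: exact results and different macroscopic regimes. *Phys. Rev. E* 58 (1998).
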